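\documentclass[11pt,a4paper]{amsart}
\usepackage[margin=25truemm]{geometry}
\usepackage{amsmath,amssymb,amsthm,bm}
\usepackage{hyperref}

\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{rem}[thm]{Remark}
\newtheorem{ex}[thm]{Example}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\fg}{\mathfrak{g}}
\newcommand{\su}{\mathfrak{su}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\e}{\bm{e}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}

\begin{document}

\title[Radial limits of homological blocks via Weyl reflections]{Radial limits of homological blocks with simple Lie algebras via Weyl reflections}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Murakami and Terashima attached a $q$-series to a Seifert fibered homology $3$-sphere and a simple Lie algebra, and expressed its radial limit at $e^{2\pi i/k}$ as a finite sum. We give a short proof of this formula, with its normalization corrected, for every simple Lie algebra and every $k$. A Gaussian integral identifies the limit with the value of one function at the origin. The singular terms of this function cancel because each exceptional fiber contributes a factor that is odd under a reflection.
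\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}\label{sec:intro}

Gukov--Pei--Putrov--Vafa \cite{GPPV} conjectured that the Witten--Reshetikhin--Turaev (WRT) invariants of a $3$-manifold can be recovered from radial limits of certain $q$-series, the homological blocks. The first results of this kind are due to Lawrence--Zagier \cite{LZ} and Hikami \cite{Hik}. For $\su(2)$, the conjecture was proved for Seifert fibered homology spheres in \cite{FIMT,AM} (see \cite{AHLMSS} for other roots of unity) and for negative definite plumbed manifolds in \cite{Mur1,Mur2}.

Blocks of higher rank were proposed by Chung \cite{Chu} and Park \cite{Par}. Murakami--Terashima \cite{MT} defined a block for each Seifert fibered homology sphere and each simple Lie algebra $\fg$. Their main theorem evaluates its radial limits as finite sums, which for simply-laced $\fg$ are the sums in Mari\~no's formula \cite{Mar} for the WRT invariants. Their argument, the only one in higher rank that we know of, uses one variable for each positive root. It rests on a multivariable Euler--Maclaurin expansion from \cite{Mur1}, followed by inclusion--exclusion over sets of roots and a study of Gauss sums indexed by arrays of signs.

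Here we prove the theorem without any of these tools. Apart from basic facts on root systems, we use only the Fourier transform of a Gaussian, the value of a quadratic Gauss sum and the Chinese remainder theorem. The statement printed in \cite{MT} needs two corrections: a constant factor is missing, and for non-simply-laced $\fg$ the root lattice must be read as the coroot lattice. Both are forced (Remark~\ref{rem:corrections}). Our proof also avoids a holomorphy assertion of \cite{MT} that fails for $\su(3)$ (Example~\ref{ex:su3}).

The proof has two steps, both about a single meromorphic function $H$ on the dual of the Cartan subalgebra. First, the block is a Gaussian average of $H$, so its limit is proportional to $H(0)$ by dominated convergence, provided that $H$ is holomorphic at $0$. Twisting by a Gauss sum and reducing to holomorphy is the strategy of \cite{FIMT,Mur1,MT}. Integral representations of this type appear in \cite{GMP,AM,HLSS} in rank one and in \cite{Chu} in higher rank.

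Second, we split $H$ into pieces of the form $f_1\cdots f_n/D_C^{\,n-2}$, where $D_C$ is a shifted Weyl denominator and there is one factor $f_j$ for each exceptional fiber. A reflection shows that $D_C$ divides every $f_j$ near the origin. Each piece is therefore a multiple of $D_C^2$, and this gives the holomorphy and the vanishing of the singular terms at once. At a regular point, this factorization reverses a step in the computation of WRT invariants by Lawrence--Rozansky \cite{LR} and Mari\~no \cite[(4.7)--(4.11)]{Mar}. The numbers $f_j(0)$ are essentially the $SL_2(\Z)$ matrix elements of Jeffrey \cite{Jef} and Hansen--Takata \cite{HT}. The idea of deriving the vanishing from a sign symmetry comes from \cite{FIMT,MT}. What we add is to keep the Cartan variable inside the factors, so that the Weyl group supplies the symmetry.

Section~\ref{sec:blocks} contains the definitions and the theorem, and Section~\ref{sec:limit} the two steps. In Section~\ref{sec:proof} we combine them and work out two examples. Section~\ref{sec:WRT} recalls the link with WRT invariants.

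\section{Homological blocks and the main theorem}\label{sec:blocks}

We write $\e(z):=e^{2\pi iz}$ and $\zeta_k^z:=\e(z/k)$. When $q=\e(\tau)$, the power $q^a$ means $\e(a\tau)$. The radial limit $q\to\zeta_k$ is taken along $\tau=1/k+i\varepsilon$ with $\varepsilon\to+0$.

Let $n\ge3$, let $p_1,\dots,p_n\ge2$ be pairwise coprime integers, and put $P:=p_1\cdots p_n$. Let $q_1,\dots,q_n$ be integers with
\begin{equation}\label{eq:seifert}
\frac{q_1}{p_1}+\dots+\frac{q_n}{p_n}=\frac1P .
\end{equation}
These data determine a Seifert fibered homology sphere $M=M(p_1/q_1,\dots,p_n/q_n)$.

Let $\fg$ be a complex simple Lie algebra of rank $r$, with roots $\Delta$ and positive roots $\Delta_+$. We use the following notation.
\begin{itemize}
\item $V$ is the real span of $\Delta$, with the invariant inner product for which long roots have length $\sqrt2$. We extend it bilinearly to $V_\C:=V\otimes\C$ and put $Q(x):=\ip xx/2$.
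\item $\alpha^\vee:=2\alpha/|\alpha|^2$ is the coroot of $\alpha$, and $s_\alpha x:=x-\ip x\alpha\alpha^\vee$ is the reflection in $\alpha$.
\item $Y$ is the lattice spanned by the coroots, and its dual $X$ is the weight lattice. If $\fg$ is simply-laced, then $Y$ is the root lattice.
\item $\rho:=\frac12\sum_{\alpha\in\Delta_+}\alpha$.
\end{itemize}
Recall that $\Delta\subset X$, that $\rho\in X$, and that $\ip\rho\alpha>0$ for $\alpha\in\Delta_+$. Since $\alpha^\vee=Q(\alpha^\vee)\alpha$ and $Q(\alpha^\vee)\in\{1,2,3\}$, we have $Y\subset X$ and $Q(Y)\subset\Z$. In other words, $Y$ is an even lattice.

Put $m_0:=P(n-2)-\sum_jP/p_j$, and define $\chi_m$ by the expansion in $|q|<1$ of
\[
G(q):=\frac{\prod_{j=1}^n(q^{1/2p_j}-q^{-1/2p_j})}{(q^{1/2}-q^{-1/2})^{n-2}}
=q^{m_0/2P}\,\frac{\prod_{j=1}^n(q^{1/p_j}-1)}{(q-1)^{n-2}}
=\sum_{m\ge m_0}\chi_m\,q^{m/2P}.
\]
The middle expression shows that $\chi_m=0$ unless $m\equiv m_0 \pmod 2$. For $m\in\Z_{\ge m_0}^{\Delta_+}$, put
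\[
c_m:=\prod_{\alpha\in\Delta_+}\chi_{m_\alpha},\qquad
\mu_m:=\frac12\sum_{\alpha\in\Delta_+}m_\alpha\alpha .
\]
If $c_m\ne0$, then $\mu_m\in m_0\rho+\Z\Delta\subset X$. The \emph{homological block} of \cite{MT} is
\[
\Phi(q):=q^{-(\dim\fg)\phi|\rho|^2/2}\,\Psi(q),\qquad
\Psi(q):=\sum_mc_m\,q^{Q(\mu_m)/P}.
\]
Here $\phi:=3-1/P+12\sum_js(q_j,p_j)$, where $s$ is the Dedekind sum. The value of $\phi$ plays no role below.

For a positive integer $k$, put $\cM:=\{\lambda\in X\mid\ip\lambda\alpha\in k\Z\text{ for some }\alpha\in\Delta\}$ and
\[
S_k:=\sum_{\lambda\in(X\smallsetminus\cM)/kPY}\e\Bigl(-\frac{|\lambda|^2}{2kP}\Bigr)\prod_{\alpha\in\Delta_+}G\bigl(\zeta_k^{\ip\lambda\alpha}\bigr).
\]

\begin{thm}[{Main theorem of \cite{MT}, corrected}]\label{thm:main}
For every simple Lie algebra $\fg$ and every integer $k\ge1$,
\[
\lim_{q\to\zeta_k}\Phi(q)=\e\Bigl(-\frac{(\dim\fg)\phi|\rho|^2}{2k}\Bigr)\Bigl(\frac{\zeta_8}{\sqrt{kP}}\Bigr)^{r}\frac{S_k}{\sqrt{[X:Y]}} .
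\]
\end{thm}

\begin{rem}\label{rem:corrections}
The statement in \cite[\S2]{MT} differs from this one as follows.
\begin{enumerate}
\item It has $\sqrt k$ in place of $\sqrt{kP}$. Example~\ref{ex:poincare} shows that it is false with that constant. For $\su(2)$, our constant agrees with \cite[\S2.3]{FIMT}.
\item It calls $Y$ the root lattice. Its proof requires $Y$ to be even with dual $X$, and this singles out the coroot lattice. The two lattices agree for simply-laced $\fg$. Otherwise the sum modulo $kP$ times the root lattice need not be defined. For instance, take $B_2$ with root lattice $\Z^2$. Translating $\lambda$ by $(kP,0)$ multiplies the summand by $(-1)^{2\lambda_1+kP+m_0}$. This sign is $-1$ at one of the weights $(2,1)$ and $(\frac32,\frac12)$, and both summands are non-zero for $k\ge4$.
\end{enumerate}
We have also dropped the hypothesis $0<q_j<p_j$, which is incompatible with \eqref{eq:seifert}.
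\end{rem}

\section{Limit formulas}\label{sec:limit}

Fix $k\ge1$. For $x\in V_\C$, consider the Weyl denominator and the generating function
\[
D(x):=\prod_{\alpha\in\Delta_+}2i\sin\pi\ip x\alpha,\qquad
F(x):=\prod_{\alpha\in\Delta_+}G\bigl(\e(\ip x\alpha)\bigr)=D(x)^{2-n}\prod_{j=1}^nD(x/p_j).
\]
For $\alpha\in\Delta$, $\lambda\in X$, $y\in Y$ and $N\in\Z$, we have
\begin{equation}\label{eq:sym}
D(s_\alpha x)=-D(x),\qquad D(x+y)=D(x),\qquad Q(\lambda+Ny)-Q(\lambda)\in N\Z .
\end{equation}
The first identity is the usual antisymmetry of the Weyl denominator. The second holds because $\sum_{\alpha\in\Delta_+}\ip y\alpha=2\ip y\rho$ is even, and the third because $Y$ is even with dual $X$. Hence $S_k$ is well defined, and so are
\[
H(x):=\sum_{\lambda\in X/kPY}\e\Bigl(-\frac{Q(\lambda)}{kP}\Bigr)F\Bigl(x+\frac\lambda k\Bigr),\qquad
\cG:=\sum_{\lambda\in X/kPY}\e\Bigl(-\frac{Q(\lambda)}{kP}\Bigr).
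\]

\subsection{A Gaussian integral formula}

\begin{prop}\label{prop:limit}
If the meromorphic function $H$ is holomorphic at $0$, then
\[
\cG\,\Psi(q)\longrightarrow H(0)\qquad\text{as } q\to\zeta_k .
\]
\end{prop}

\begin{proof}
Let $0<t\le1$ and $z=u+i\rho$ with $u\in V$. If $x\in V+it\rho$, then $\operatorname{Im}\ip x\alpha>0$ for all $\alpha\in\Delta_+$, so $F(x)=\sum_mc_m\,\e(\ip{\mu_m}x/P)$ with absolute convergence. For $\mu\in X$, the substitution $\lambda\mapsto\lambda+\mu$ gives
\[
\sum_{\lambda\in X/kPY}\e\Bigl(\frac{\ip\mu\lambda-Q(\lambda)}{kP}\Bigr)=\cG\,\e\Bigl(\frac{Q(\mu)}{kP}\Bigr).
\]
Therefore
\begin{equation}\label{eq:series}
H(tz)=\cG\sum_mc_m\,\e\Bigl(\frac{Q(\mu_m)}{kP}\Bigr)\e\Bigl(\frac{t\ip{\mu_m}z}P\Bigr).
\end{equation}
This series converges absolutely, and the moduli of its terms do not depend on $u$. So we may integrate it term by term against $e^{-\pi\ip zz}$, whose modulus is $e^{\pi|\rho|^2-\pi|u|^2}$. Since $\int_Ve^{-\pi\ip zz}\e(\ip\xi z)\,du=e^{-\pi|\xi|^2}$ for $\xi\in V$, we obtain
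\begin{equation}\label{eq:integral}
\cG\,\Psi\bigl(\zeta_ke^{-2\pi t^2/P}\bigr)=\int_Ve^{-\pi\ip zz}H(tz)\,du .
\end{equation}

We now bound $H(tz)$ independently of $t$. For real $a$ and $b>0$, we have $b\le|\sin(a+ib)|\le\cosh b$. Applying this to each sine in $F(tz+\lambda/k)$ gives
\[
|H(tz)|\le A\,t^{-d},\qquad d:=(n-2)|\Delta_+|,
\]
with $A$ independent of $t$ and $u$. By hypothesis, there are $B,\eta>0$ such that $|H(x)|\le B$ for $\|x\|\le\eta$, where $\|\cdot\|$ is the Hermitian norm. Either $\|tz\|\le\eta$ or $t^{-1}<\|z\|/\eta$, so in both cases
\[
|H(tz)|\le B+A\,(\|z\|/\eta)^d .
\]
By dominated convergence, \eqref{eq:integral} tends to $H(0)\int_Ve^{-\pi\ip zz}du=H(0)$ as $t\to+0$.
\end{proof}

\begin{rem}
The limit is in fact non-tangential. For $\operatorname{Re}s>0$, the kernel $s^{-r/2}e^{-\pi\ip zz/s}$ in \eqref{eq:integral} produces $\cG\,\Psi(\zeta_ke^{-2\pi st^2/P})$, and the domination is uniform for $s$ in a compact set.
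\end{rem}

\subsection{Vanishing of the singular terms}

\begin{prop}\label{prop:holo}
The function $H$ is holomorphic at $0$, and $H(0)=S_k$.
\end{prop}

\begin{proof}
Write $H=\sum_CH_C$, where $C$ runs over the cosets of $kY$ in $X$, and $H_C$ is the part of the sum with $\lambda\in C/kPY$. Fix $C$. The function and the set
\[
D_C(x):=D(x+\lambda/k),\qquad \Delta_C:=\{\alpha\in\Delta_+\mid\ip\lambda\alpha\in k\Z\}
\]
do not depend on the choice of $\lambda\in C$. Near $0$, the function $D_C$ is $\prod_{\alpha\in\Delta_C}\ip x\alpha$ times a non-vanishing holomorphic function.

If $\Delta_C$ is empty, then $C$ is disjoint from $\cM$ and every term of $H_C$ is holomorphic at $0$. The values of these terms at $0$, over all such $C$, add up to $S_k$. It remains to show that if $\Delta_C$ is not empty, then $H_C$ is holomorphic at $0$ and $H_C(0)=0$.

By \eqref{eq:sym}, we can define entire functions
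\[
f_j(x):=\sum_{\lambda\in C/kp_jY}\e\Bigl(-\frac{q_jQ(\lambda)}{kp_j}\Bigr)D\Bigl(\frac{x+\lambda/k}{p_j}\Bigr)\qquad(1\le j\le n).
\]
By \eqref{eq:seifert}, we have $\e(-Q(\lambda)/kP)=\prod_j\e(-q_jQ(\lambda)/kp_j)$. By the Chinese remainder theorem, the map $C/kPY\to\prod_jC/kp_jY$ is bijective. Hence
\begin{equation}\label{eq:factor}
H_C=\frac{f_1\cdots f_n}{D_C^{\,n-2}}=D_C^{\,2}\prod_{j=1}^n\frac{f_j}{D_C}.
\end{equation}

Let $\alpha\in\Delta_C$. For $\lambda\in C$, we have $s_\alpha\lambda=\lambda-\ip\lambda\alpha\alpha^\vee\in\lambda+kY=C$. As $s_\alpha$ also preserves $Y$, it permutes $C/kp_jY$. It preserves $Q$ and changes the sign of $D$, so substituting $s_\alpha\lambda$ for $\lambda$ gives
\[
f_j(s_\alpha x)=-f_j(x).
\]
Thus $f_j$ vanishes on the hyperplane $\ip x\alpha=0$, and so it is divisible by $\ip x\alpha$. Distinct positive roots give distinct hyperplanes, so by continuity the quotient still vanishes on the other hyperplanes coming from $\Delta_C$. Repeating the division, we see that $f_j$ is divisible by $\prod_{\alpha\in\Delta_C}\ip x\alpha$. Hence $f_j/D_C$ is holomorphic at $0$. Since $D_C(0)=0$, the claim follows from \eqref{eq:factor}.
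\end{proof}

\section{Proof of the main theorem and examples}\label{sec:proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Milgram's formula \cite[Appendix 4]{MH} states that a positive definite even lattice $L$ of rank $r$, with dual $L^*$, satisfies
\[
\sum_{\lambda\in L^*/L}\e\bigl(\ip\lambda\lambda/2\bigr)=\zeta_8^{\,r}\sqrt{[L^*:L]}.
\]
Taking $L=\sqrt{kP}\,Y$ and conjugating, we get $\cG=\zeta_8^{-r}(kP)^{r/2}\sqrt{[X:Y]}$. Propositions~\ref{prop:limit} and~\ref{prop:holo} give $\lim_{q\to\zeta_k}\Psi(q)=S_k/\cG$. Multiplying by the limit of $q^{-(\dim\fg)\phi|\rho|^2/2}$ gives the theorem.
\end{proof}

The following examples are not part of the proof. They justify our comments on \cite{MT}.

\begin{ex}\label{ex:poincare}
Take $\fg=\su(2)$, $(p_1,p_2,p_3)=(2,3,5)$ and $k=2$. With $w=q^{1/60}$,
\[
G(q)=w^{-1}+w-\frac{w+w^{11}+w^{19}+w^{29}-w^{31}-w^{41}-w^{49}-w^{59}}{1-w^{60}} .
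\]
By \eqref{eq:series}, we obtain $H/\cG$ by multiplying the coefficient of $w^m$ by $\e(m^2/240)$ and setting $w=\e(\ip x\alpha/60)$. Thus
\[
\frac{H(x)}{\cG}=\e\Bigl(\frac1{240}\Bigr)\Bigl(w^{-1}+w-\frac{w-w^{11}-w^{19}-w^{29}-w^{31}-w^{41}-w^{49}+w^{59}}{1+w^{60}}\Bigr),
\]
and $\lim_{q\to\zeta_2}\Psi(q)=4\,\e(1/240)$. As a check, evaluating the finite sum through \eqref{eq:factor} gives $S_2=8\sqrt{30}\,\e(-29/240)$, and indeed $\zeta_8S_2/\sqrt{120}=4\,\e(1/240)$. The constant printed in \cite{MT} would give $\sqrt{30}$ times this value.
\end{ex}

\begin{ex}\label{ex:su3}
The proposition in \cite[\S3.2]{MT} asserts that
\[
\varphi(t):=\sum_{\lambda\in X/kPY}\e\Bigl(-\frac{Q(\lambda)}{kP}\Bigr)\prod_{\alpha\in\Delta_+}G\bigl(\zeta_k^{\ip\lambda\alpha}e^{-t_\alpha}\bigr)
\]
is holomorphic at the origin as a function of \emph{independent} variables $t_\alpha$. Our $H$ is its restriction to $t_\alpha=-2\pi i\ip x\alpha$. This restriction is necessary.

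Take $\fg=\su(3)$ and $k=1$, with positive roots $\alpha_1$, $\alpha_2$ and $\alpha_3=\alpha_1+\alpha_2$. As in \eqref{eq:series},
\[
\varphi(t)=\cG\sum_mc_m\,\e\bigl(Q(\mu_m)/P\bigr)\,e^{-(m_1t_1+m_2t_2+m_3t_3)/2P}.
\]
Expanding $G$, we can write $m_a=P(n-2+2l_a)+\sum_j\epsilon_{aj}P/p_j$ with $l_a\in\Z_{\ge0}$ and $\epsilon_{aj}=\pm1$. The vector $\nu_j:=\frac12\sum_a\epsilon_{aj}\alpha_a$ is zero if $(\epsilon_{1j},\epsilon_{2j},\epsilon_{3j})=\pm(1,1,-1)$, and is a root otherwise. Since $\mu_m\equiv\sum_j(P/p_j)\nu_j \pmod{PY}$, we get $\e(Q(\mu_m)/P)=\prod_j\omega_j^{Q(\nu_j)}$, where $\omega_j:=\e(P/p_j^2)\ne1$. Summing over $l_a$ and $\epsilon_{aj}$ gives
\[
\varphi(t)=\cG\prod_{a=1}^3\Bigl(-2\sinh\frac{t_a}2\Bigr)^{2-n}
\prod_{j=1}^n\Bigl(-8\omega_j\prod_{a=1}^3\sinh\frac{t_a}{2p_j}+2(1-\omega_j)\sinh\frac{t_1+t_2-t_3}{2p_j}\Bigr).
\]
This function has a pole of order $n-2$ along $t_1=0$. Its restriction to $t_3=t_1+t_2$ is holomorphic and vanishes at the origin, in agreement with Proposition~\ref{prop:holo}.
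\end{ex}

\section{The link with WRT invariants}\label{sec:WRT}

Suppose that $\fg$ is simply-laced and that $k$ exceeds its dual Coxeter number $h^\vee$. Mari\~no \cite[(4.11)]{Mar} expresses the WRT invariant of $M$ at level $k-h^\vee$ as $\kappa_kS_k$, where $\kappa_k$ is an elementary non-zero factor that depends on the normalization of the invariant. The weights omitted from his sum are those on the walls of the affine Weyl chambers, and these form the set $\cM$. By Theorem~\ref{thm:main}, the WRT invariant therefore equals
\[
\kappa_k\,\zeta_8^{-r}(kP)^{r/2}\sqrt{[X:Y]}\,\lim_{q\to\zeta_k}\Psi(q).
\]
This is the deduction made in \cite[\S5]{MT}, with the constant adjusted as in Remark~\ref{rem:corrections}.

\end{document}
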